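\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\result}[1]{\par\addvspace{9pt}\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\par\addvspace{5pt}\noindent\textit{#1}\ }
\newcommand{\qedbox}{\hfill$\square$\par\addvspace{6pt}}
\DeclareMathOperator{\diver}{div}
\title{A short proof of the Liouville theorem for steady\\ Navier--Stokes flows in the upper half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun and Zhang recently showed that a steady Navier--Stokes flow in the half-plane is constant if its Dirichlet integral is finite and its boundary velocity is a nonzero constant. We give a short proof of this theorem. Tangential flow and inflow are treated together by one test field, which compares the velocity at two points of the same streamline. The test produces a nonnegative function whose derivative tends to minus the Dirichlet integral, so that this integral must vanish. For outflow we shorten the original vorticity argument. The proof uses no pressure estimates, Fourier analysis, or theory of the Oseen operator.
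\end{abstract}

\section{Introduction}
Let $\HH=\{(x,y)\in\RR^2:y>0\}$, and fix a vector $B=(B_1,B_2)\ne0$. This paper concerns the steady Navier--Stokes problem
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&-\Delta U+U\cdot\nabla U+\nabla P=0,\qquad \diver U=0\qquad\text{in }\HH,\\
&U\big|_{\partial\HH}=B,\qquad E:=\int_\HH|\nabla U|^2<\infty .
\end{aligned}
\right.
\end{equation}
No condition is imposed at infinity. The Liouville question is whether the constant flow is the only solution.

In the whole plane, solutions with finite Dirichlet integral, or $D$-solutions, are constant by a theorem of Gilbarg and Weinberger \cite{GW1978}. Koch, Nadirashvili, Seregin, and \v Sver\'ak \cite{KNSS2009} reached the same conclusion for bounded solutions. In exterior domains, Korobkov, Pileckas, and Russo \cite{KPR2019} showed that every $D$-solution has a uniform limit at infinity. When that limit is nonzero, Sazonov \cite{Sazonov1999} obtained an algebraic rate of convergence.

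In the half-plane, a Dirichlet condition leaves the boundary vorticity undetermined. For $B=0$, Liouville theorems under additional hypotheses are due to Seregin \cite{Seregin2014} and to Giga, Hsu, and Maekawa \cite{GHM2014}. Korobkov and Ren \cite{KR2025} proved an interior oscillation estimate, from which they deduced that solutions of \eqref{eq:NS} tend to $B$ at infinity, with no rate. Sun and Zhang \cite{SZ2026} then answered the Liouville question for all $B\ne0$. Our purpose is to give a simpler proof of their result.

\result{Theorem 1.1 (Liouville theorem of Sun and Zhang).}
If $B\ne0$ and $(U,P)\in H^1_{\rm loc}(\overline\HH;\RR^2)\times L^2_{\rm loc}(\overline\HH)$ is a solution of \eqref{eq:NS}, then $U\equiv B$ and $P$ is constant.

\medskip
Write $W=U-B$ and $\omega=\partial_xW_2-\partial_yW_1$. Testing the momentum equation with $W$ would give $E=0$ at once. The obstacle is that $W$ is not known to be square integrable. We distinguish two cases.

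\smallskip
\noindent\textit{Outflow: $B_2<0$.}
Here we follow the plan of \cite[Section~3]{SZ2026}: the vorticity decays exponentially in $y$, and this forces $W\in L^2$. We obtain the decay from a scalar weight and the integrability from finite differences, so that neither boundary regularity nor frequency truncation is needed.

\smallskip
\noindent\textit{Inflow and tangential flow: $B_2\ge0$.}
These cases occupy most of \cite{SZ2026}. They are treated there separately, by means of a pressure decomposition, weighted Riesz-transform bounds outside the class $A_2$, a Littlewood--Paley estimate, and a low-frequency analysis of the Oseen boundary response. We replace these tools by one exact identity.

Rotate and rescale so that $B=(1,0)$. After altering $U$ on a bounded set, we obtain a divergence-free field $V$ with $V_1\ge1/2$, whose streamlines are graphs over the $x$-axis. Starting from a point $z$, follow the streamline upstream until $x$ has decreased by $h$, and let $V^h(z)$ be the value of $V$ there. The field
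\[
Z_h=\frac{V-V^h}{V_1^h}
\]
is square integrable and divergence-free, and a change of variables shows that
\[
\int(V\cdot\nabla V)\cdot Z_h=N'(h)\qquad\text{for an explicit function }N\ge0 .
\]
When $B_2\ge0$, the field $Z_h$ also vanishes on the boundary. We may therefore test the momentum equation with $U-V+Z_h$, which tends to $W$ as $h\to\infty$. The result is $N'(h)\to-E$, and this is compatible with $N\ge0$ only if $E=0$.

The change of variables takes the stream function as a coordinate. It goes back to von Mises \cite{Mises1927}, and Zhang \cite{Zhang2026} has recently applied it to the vorticity in Leray's exterior problem. Testing an equation with increments of its solution is also a classical device; see, for example, Alt and Luckhaus \cite{AL1983}. The cutoff that defines $V$ is the one used in \cite[Section~6]{SZ2026}. The new ingredient is the field $Z_h$, together with the identity above. Apart from textbook facts, the only result we quote is the estimate of Korobkov and Ren, on which \cite{SZ2026} also relies.

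Section 2 contains two preliminary lemmas. Theorem 1.1 is proved for $B_2<0$ in Section 3 and for $B_2\ge0$ in Section 4.

\subsection*{Notation}
We write $z=(x,y)$, $e_1=(1,0)$, $\nabla^\perp=(\partial_y,-\partial_x)$, and $\delta_hf=f(\cdot+he_1)-f$. The open disk with center $z$ and radius $r$ is $D_r(z)$, and $D_r=D_r(0)$. Integrals and norms are over $\RR^2$ unless a domain is shown. We fix $\eta\in C_c^\infty(D_2)$ with $0\le\eta\le1$ and $\eta=1$ on $D_1$, and put $\eta_R(z)=\eta(z/R)$. Since $y<2R$ on the support of $\eta_R$,
\begin{equation}\label{eq:cutoff}
|\nabla\eta_R|+R|\nabla^2\eta_R|\le Cy^{-1}\mathbf 1_{\{|z|\ge R\}}\qquad\text{in }\HH .
\end{equation}
Constants $C$ never depend on the parameters $R$, $h$, or $\varepsilon$.

\section{Basic estimates and admissible test fields}
From now on, $(U,P)$ is as in Theorem 1.1. By interior regularity \cite[Chapter~IX]{Galdi2011}, it is smooth in $\HH$. We set $W=0$ and $U=B$ outside $\HH$. Because $W$ has zero trace, the extension satisfies
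\[
W\in H^1_{\rm loc}(\RR^2;\RR^2),\qquad\diver W=0,\qquad\|\nabla W\|_2^2=E .
\]
It suffices to prove $E=0$, for then $W=0$ and the equation gives $\nabla P=0$.

We use two standard facts about a function $f\in H^1_{\rm loc}(\RR^2)$ with $\nabla f\in L^2$. First,
\begin{equation}\label{eq:increment}
\delta_hf=\int_0^h\partial_xf(\cdot+te_1)\dd t\in L^2 ,
\end{equation}
so $h\mapsto\delta_hf$ is a $C^1$ map into $L^2$ with derivative $\partial_xf(\cdot+he_1)$. Second, if $f=0$ outside $\HH$, then Hardy's inequality holds:
\begin{equation}\label{eq:hardy}
\|f/y\|_2\le2\|\nabla f\|_2 .
\end{equation}

The estimate of Korobkov and Ren \cite[Corollary~4]{KR2025} reads as follows. There is an absolute constant $C_*$ such that every $D$-solution $U$ of the unforced steady Navier--Stokes equations in a disk $D_r(z_0)$ satisfies
\begin{equation}\label{eq:KR}
\Bigl|U(z_0)-\frac1{2\pi r}\int_{\partial D_r(z_0)}U\Bigr|\le C_*\|\nabla U\|_{L^2(D_r(z_0))} .
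\end{equation}
It is needed only for the next lemma, which is known; see \cite[Theorem~7]{KR2025} and \cite[Lemma~2.2]{SZ2026}. We recall the short deduction.

\result{Lemma 2.1.}
The field $W$ is continuous on $\RR^2$ and tends to zero at infinity. Moreover, $W=\nabla^\perp\psi$, where $\psi\in C^1(\RR^2)\cap H^2_{\rm loc}(\RR^2)$ vanishes outside $\HH$ and $\psi(z)=o(|z|)$ as $|z|\to\infty$.

\step{Proof.}
Let $z_0=(x_0,y_0)\in\HH$ and $D=D_{y_0/2}(z_0)$. Averaging \eqref{eq:KR} over $0<r<y_0/2$ with weight $r$ gives
\[
|W(z_0)|\le C_*\|\nabla W\|_{L^2(D)}+\frac1{|D|}\int_D|W|
\le C\bigl(\|\nabla W\|_{L^2(D)}+\|W/y\|_{L^2(D)}\bigr).
\]
Both $\nabla W$ and $W/y$ lie in $L^2$, by \eqref{eq:hardy}, and $D\subset\{0<y<2y_0,\ |z|>|z_0|/2\}$. The right-hand side therefore tends to zero when $y_0\to0$ and when $|z_0|\to\infty$. This proves the first assertion.

Being divergence-free on $\RR^2$, the field $W$ has a stream function $\psi\in C^1\cap H^2_{\rm loc}$. It is constant outside $\HH$, and we take this constant to be zero. Since $\nabla\psi\to0$ at infinity, $\psi=o(|z|)$.\qedbox

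In particular, $U$ is bounded and $U\cdot\nabla W\in L^2$. Define
\[
\XX=\{X\in H^1(\RR^2;\RR^2):\ \diver X=0,\ X=0\text{ a.e. outside }\HH\}.
\]

\result{Lemma 2.2.}
For every $X\in\XX$,
\begin{equation}\label{eq:weak}
\int\nabla W:\nabla X+\int(U\cdot\nabla W)\cdot X=0 .
\end{equation}

\step{Proof.}
If $X$ has compact support, then $X\in H_0^1(\HH\cap D_L)$ for large $L$. As $P\in L^2(\HH\cap D_L)$, we may test the momentum equation with $X$, and the pressure drops out.

In general, write $X=\nabla^\perp\zeta$ with $\zeta\in H^2_{\rm loc}(\RR^2)$ and $\zeta=0$ outside $\HH$. Then $\zeta/y\in L^2$ by \eqref{eq:hardy}. The fields $\nabla^\perp(\eta_R\zeta)=\eta_RX+\zeta\nabla^\perp\eta_R$ belong to $\XX$ and have compact support. They converge to $X$ in $H^1$ as $R\to\infty$, because \eqref{eq:cutoff} gives, for $R\ge1$,
\[
\|\zeta\nabla^\perp\eta_R\|_{H^1}\le C\|\zeta/y\|_{L^2(|z|\ge R)}+CR^{-1}\|X\|_2 .
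\]
Since $\nabla W$ and $U\cdot\nabla W$ are in $L^2$, identity \eqref{eq:weak} passes to the limit.\qedbox

\section[Outflow]{Outflow: $B_2<0$}
In this case we show that $W$ itself belongs to $\XX$.

\result{Lemma 3.1.}
If $B_2<0$, then $y\omega\in L^2$.

\step{Proof.}
The vorticity equation $\Delta\omega=U\cdot\nabla\omega$ implies
\[
\Delta(\omega^2)-\diver(\omega^2U)=2|\nabla\omega|^2\ge0\qquad\text{in }\HH .
\]
Let $\theta(y)\ge0$ be smooth and zero for $y\le1/2$, with $\theta,\theta',\theta''$ bounded. Multiply by $\theta\eta_R$, integrate by parts, and let $R\to\infty$. Since $\omega^2\in L^1$ and $U$ is bounded, we find
\begin{equation}\label{eq:enstrophy}
\int(\theta''+U_2\theta')\,\omega^2\ge0 .
\end{equation}

Put $\sigma=|B_2|/3$. By Lemma 2.1, there is $Y\ge1$ such that $U_2\le-2\sigma$ for $y\ge Y$. Fix a smooth function $\kappa\ge0$ with $\kappa=0$ for $y\le1/2$ and $\kappa=1$ for $y\ge1$, and take $\theta=\kappa(y)/(\varepsilon+e^{-\sigma y})$ with $\varepsilon>0$. For $y\le Y$, the derivatives $\theta'$ and $\theta''$ are bounded uniformly in $\varepsilon$. For $y>Y$,
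\[
\theta'=\frac{\sigma e^{-\sigma y}}{(\varepsilon+e^{-\sigma y})^2}>0,\qquad
\theta''=\sigma\theta'\,\frac{e^{-\sigma y}-\varepsilon}{e^{-\sigma y}+\varepsilon}\le\sigma\theta' ,
\]
so $\theta''+U_2\theta'\le-\sigma\theta'$ there. Thus \eqref{eq:enstrophy} yields $\int_{y>Y}\theta'\omega^2\le C\|\omega\|_2^2$. Letting $\varepsilon\downarrow0$, we obtain $\int_{y>Y}e^{\sigma y}\omega^2<\infty$, and the lemma follows.\qedbox

\result{Lemma 3.2.}
If $y\omega\in L^2$, then $W\in L^2$.

\step{Proof.}
Let $f=\delta_h\psi$. Then $f=0$ outside $\HH$, $-\Delta f=\delta_h\omega$, and $\nabla^\perp f=\delta_hW\in L^2$ by \eqref{eq:increment}. Integration by parts gives
\[
\int\eta_R|\nabla f|^2=\int\eta_Rf\,\delta_h\omega-\int f\,\nabla f\cdot\nabla\eta_R .
\]
The last term tends to zero as $R\to\infty$, by \eqref{eq:cutoff} and \eqref{eq:hardy}. Hence
\[
\|\nabla f\|_2^2\le\|f/y\|_2\,\|y\,\delta_h\omega\|_2\le4\|\nabla f\|_2\,\|y\omega\|_2 ,
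\]
that is, $\|\delta_hW\|_2\le4\|y\omega\|_2$. By Lemma 2.1, $\delta_hW\to-W$ pointwise as $h\to\infty$. Fatou's lemma completes the proof.\qedbox

\result{Theorem 3.3 (Rigidity for outflow).}
If $B_2<0$, then $E=0$.

\step{Proof.}
Lemmas 3.1 and 3.2 show that $W\in\XX$. Taking $X=W$ in \eqref{eq:weak}, we get
\[
E=-\frac12\int U\cdot\nabla|W|^2=\frac12\lim_{R\to\infty}\int|W|^2\,U\cdot\nabla\eta_R=0 ,
\]
since $|W|^2U\in L^1$.\qedbox

\section[Inflow and tangential flow]{Inflow and tangential flow: $B_2\ge0$}
We first construct the test field and then insert it in \eqref{eq:weak}.

\subsection{Translation along streamlines}
The following lemma is purely kinematic: the field $V$ is not required to satisfy any equation of motion.

\result{Lemma 4.1.}
Let $\phi\in C^1(\RR^2)$, $A=\nabla^\perp\phi$, and $V=e_1+A$. Assume that
\begin{equation}\label{eq:tail}
\nabla A\in L^2,\qquad|A|\le\tfrac12,\qquad A(z)\to0\quad\text{as }|z|\to\infty .
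\end{equation}
Then there are divergence-free fields $Z_h\in H^1(\RR^2;\RR^2)$, $h>0$, and a nonnegative function $N\in C^1(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] $Z_h(z)=0$ whenever $\phi$ and $A$ vanish at both $z$ and $z-he_1$.
\item[(ii)] As $h\to\infty$, $Z_h\to A$ locally uniformly and $\nabla Z_h\rightharpoonup\nabla A$ weakly in $L^2$.
\item[(iii)] $\displaystyle\int(V\cdot\nabla A)\cdot Z_h=N'(h)$ for every $h>0$.
\end{enumerate}

\step{Proof. Step 1: the field $Z_h$.}
Consider the von Mises map $M(x,y)=(x,\,y+\phi(x,y))$. Its second component has $y$-derivative $V_1\in[\frac12,\frac32]$, so $M$ maps each vertical line bijectively onto itself. Thus $M$ is a $C^1$ diffeomorphism of $\RR^2$, and both matrices
\begin{equation}\label{eq:jacobian}
DM=\begin{pmatrix}1&0\\-V_2&V_1\end{pmatrix},\qquad
(DM)^{-1}=\begin{pmatrix}1&0\\V_2/V_1&1/V_1\end{pmatrix}
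\end{equation}
are bounded. Define
\[
T_h(z)=M^{-1}\bigl(M(z)-he_1\bigr),\qquad V^h=V\circ T_h,\qquad Z_h=\frac{V-V^h}{V_1^h}.
\]
The map $T_h$ has the form $T_h(z)=(x-h,q_h(z))$. By the chain rule and \eqref{eq:jacobian},
\[
\partial_xq_h=\frac{V_2^h-V_2}{V_1^h},\qquad\partial_yq_h=\frac{V_1}{V_1^h}.
\]
Therefore $Z_h=\nabla^\perp(q_h-y)$, and $\diver Z_h=0$.

Under the hypothesis of (i), $M$ fixes $z$ and $z-he_1$. Hence $T_h(z)=z-he_1$ and $V^h(z)=e_1=V(z)$. This proves (i).

\step{Step 2: bounds and convergence.}
Since the matrices \eqref{eq:jacobian} are bounded, composition with $M$ or $M^{-1}$ preserves $H^1_{\rm loc}$, and it changes the $L^2$ norm of a function, or of its gradient, by at most a fixed factor. Put $F=V\circ M^{-1}$. Then $\nabla F\in L^2$, $|F|\le\frac32$, $F_1\ge\frac12$, and
\begin{equation}\label{eq:Zflat}
Z_h\circ M^{-1}=\frac{F-F(\cdot-he_1)}{F_1(\cdot-he_1)} .
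\end{equation}
It follows from \eqref{eq:increment} that $Z_h\in L^2$, and from the quotient rule that $\|\nabla Z_h\|_2\le C\|\nabla F\|_2$ for all $h$.

Since $|T_h(z)|\ge h-|x|$, assumption \eqref{eq:tail} shows that $V^h\to e_1$ locally uniformly as $h\to\infty$. Hence $Z_h\to A$ locally uniformly. Together with the uniform gradient bound, this gives (ii).

\step{Step 3: the transport identity.}
Set
\[
N(h)=\frac12\int\frac{|\delta_hF|^2}{F_1}\ge0 .
\]
By \eqref{eq:increment}, $N$ is finite and of class $C^1$. Differentiating, translating the variable of integration, and using \eqref{eq:Zflat}, we obtain
\[
N'(h)=\int\partial_xF(\cdot+he_1)\cdot\frac{\delta_hF}{F_1}
=\int\partial_xF\cdot(Z_h\circ M^{-1}).
\]
Now $V=F\circ M$, and \eqref{eq:jacobian} gives $(DM)V=V_1e_1$ and $\det DM=V_1$. Consequently,
\[
V\cdot\nabla A=V\cdot\nabla V=\bigl((\partial_xF)\circ M\bigr)\det DM .
\]
Changing variables by $M$ in the last integral proves (iii).\qedbox

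\subsection{The energy test and rigidity}
\result{Theorem 4.2 (Rigidity for inflow and tangential flow).}
If $B\ne0$ and $B_2\ge0$, then $E=0$.

\step{Proof. Step 1: normalization.}
Let $Q$ be the rotation with $Qe_1=B/|B|$. Replace $U$ and $P$ by
\[
|B|^{-1}Q^{-1}U(Qz/|B|)\qquad\text{and}\qquad|B|^{-2}P(Qz/|B|).
\]
We obtain a solution in the half-plane $\Omega=Q^{-1}\HH$ with boundary velocity $e_1$, and $E$ is divided by $|B|^2$. The conclusions of Lemmas 2.1 and 2.2 are preserved, with $\Omega$ in place of $\HH$, and we keep the notation $W,\psi,E,\XX$. The hypothesis $B_2\ge0$ becomes
\begin{equation}\label{eq:upstream}
z\notin\Omega\quad\Longrightarrow\quad z-he_1\notin\Omega\quad\text{for all }h>0 .
\end{equation}

\step{Step 2: an admissible test field.}
Let $\phi=(1-\eta_R)\psi$ and $A=\nabla^\perp\phi=(1-\eta_R)W-\psi\nabla^\perp\eta_R$. By Lemma 2.1, we can fix $R$ so large that
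\[
\|A\|_\infty\le\sup_{|z|\ge R}\Bigl(|W(z)|+C\frac{|\psi(z)|}{|z|}\Bigr)\le\frac12 .
\]
Since $A\in H^1_{\rm loc}$ and $A=W$ outside $D_{2R}$, all the conditions in \eqref{eq:tail} hold. Take $V$, $Z_h$, and $N$ from Lemma 4.1, and set
\[
X_h=W-A+Z_h .
\]
Both $\phi$ and $A$ vanish outside $\Omega$. By \eqref{eq:upstream} and property (i), so does $Z_h$. Also $W-A=\nabla^\perp(\eta_R\psi)\in\XX$. Therefore $X_h\in\XX$.

\step{Step 3: passage to the limit.}
Outside $D_{2R}$ we have $A=W$, $V=U$, and $Z_h=X_h$. Subtracting \eqref{eq:weak}, with $X=X_h$, from identity (iii) thus leaves
\[
N'(h)=-\int\nabla W:\nabla X_h
+\int_{D_{2R}}\bigl[(V\cdot\nabla A)\cdot Z_h-(U\cdot\nabla W)\cdot X_h\bigr].
\]
By (ii), $\nabla X_h\rightharpoonup\nabla W$ in $L^2$, while $Z_h\to A$ and $X_h\to W$ uniformly on $D_{2R}$. Hence
\[
\lim_{h\to\infty}N'(h)=-E+\frac12\int_{D_{2R}}\diver\bigl(|A|^2V-|W|^2U\bigr)=-E ,
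\]
because $|A|^2V-|W|^2U$ is an $H^1$ field with compact support in $D_{2R}$. If $E>0$, then $N(h)\to-\infty$, which contradicts $N\ge0$.\qedbox

Theorems 3.3 and 4.2 together prove Theorem 1.1.

\end{document}
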